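\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\embdim}{emb.dim}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Stable rings from Artinian quotients of the generic formal fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an excellent local domain of dimension $d>1$. Olberding proved that the generic formal fiber of $A$ has dimension $d-1$ exactly when $A$ is finitely dominated by an analytically ramified stable domain, and that $d$ is then the largest embedding dimension of such a domain. We give a short proof from textbook facts, based on identifying the embedding dimension with the length of an Artinian quotient of the generic formal fiber. The argument applies to every local Noetherian domain. It also shows that one implication in the general form of Olberding's theorem requires an additional hypothesis, such as equidimensionality of the completion.
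\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Krull, a one-dimensional local Noetherian domain has finite normalization if and only if its completion is reduced. Domains for which these conditions fail are called {\it analytically ramified}. They never occur as local rings of varieties, but Heinzer, Rotthaus and Sally \cite{HRS} found them in abundance among the overrings of such local rings, by intersecting the quotient field with a homomorphic image of the completion. Olberding \cite{GFF} showed that the overrings can be taken to be stable, and that their embedding dimension is governed by the generic formal fiber.

To describe his theorem, let $A$ be a local Noetherian domain with maximal ideal $\m$, quotient field $F$ and completion $\Ah$. Its {\it generic formal fiber} is the ring $G=\Ah\otimes_AF$. A quasilocal ring $R$ with $A\subseteq R\subseteq F$ {\it finitely dominates} $A$ if $\m R\ne R$ and $R/\m R$ is a finite $A$-module. It {\it tightly dominates} $A$ if moreover $R=A+\m R$. For $d=\dim A>1$, the main theorem \cite[Corollary 5.11]{GFF} compares the condition $\dim G=d-1$ with the existence of a finitely dominating ring that is a DVR, or is one-dimensional and analytically ramified, or is in addition stable. For excellent $A$ it asserts that the stable ring can have embedding dimension $d$ and no more.

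The proof in \cite{GFF} rests on a structure theorem for stable domains drawn from three earlier papers, on two results of \cite{HRS}, and on a study of quadratic extensions and divisible modules. It passes through a theorem of Matlis on $2$-generator overrings, and it replaces $A$ by a local ring essentially of finite type over $A$, which is then controlled by the dimension formula. One ingredient, the description of the completion of an analytically ramified stable ring, is proved again in greater generality in \cite{One}, in a treatment built on Handelman's classification of quadratic algebras and a tower of endomorphism rings.

In this article we prove the theorem without any of these tools. If a one-dimensional ring $R$ finitely dominates $A$, then the total quotient ring of $\Rh$ is an Artinian quotient of $G$ (Lemma~\ref{up}). In the other direction, we apply the intersection construction of \cite{HRS} to finite extensions of the image of $\Ah$ in such a quotient (Lemma~\ref{down}); this extra freedom is what allows $A$ to stay fixed. When $R$ is stable and analytically ramified, Krull's intersection theorem shows that the Artinian ring is local with square-zero maximal ideal, and its length is the embedding dimension of $R$ (Theorem~\ref{completion}). Comparing lengths then gives all the embedding dimensions that occur, for arbitrary $A$ (Theorem~\ref{dimensions}). The main theorem is Theorem~\ref{main}. We also recover the representation of tightly dominating stable rings in \cite[Theorem 5.3]{GFF} (Corollary~\ref{tight}).

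One correction is necessary. In \cite[Corollary 5.11]{GFF} the five conditions of Theorem~\ref{main} are said to be equivalent for every $A$ of dimension $d>1$. Example~\ref{example} shows that this is false. We prove every implication among them that holds in general, and we prove the full equivalence when $\Ah$ is equidimensional. The assertions about excellent rings and rings essentially of finite type over a field are obtained unchanged.

{\it Notation and terminology}. Rings are commutative with identity. The symbols $A,\m,F,G$ keep the meanings above, and $A$ is not a field. We write
$$\PP=\{P\in\operatorname{Spec}\Ah : P\cap A=0 \text{ and } \dim \Ah/P=1\}.$$
For $P\in\PP$, the ring $\Ah_P$ is the localization of $G$ at the prime ideal $PG$. Results of \cite{GFF} are numbered as in its arXiv version.

\section{Preliminaries on stable rings and completions}

A domain is {\it stable} if each nonzero ideal is projective over its endomorphism ring \cite{Lipman,SV}. As in \cite{GFF}, a {\it bad stable domain} is a one-dimensional quasilocal stable domain whose normalization is not finite. Those that finitely dominate $A$ are Noetherian, by Lemma~\ref{up} below.

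Let $R$ be a one-dimensional local Noetherian domain with quotient field $F$, and let $I$ be a nonzero ideal. The ring $E=(I:_FI)$ is finite over $R$, hence semilocal. So $I$ is projective over $E$ if and only if $I=iE$ for some $i\in I$, and this equation is equivalent to $I^2=iI$. Thus $R$ is stable if and only if each nonzero ideal $I$ satisfies $I^2=iI$ for some $i\in I$.

We put $K_R=\Rh\otimes_RF$. For each nonzero nonunit $t$ of $R$ we have $K_R=\Rh[1/t]$, so $K_R$ is Artinian. By faithful flatness, $\Rh\subseteq K_R$ and $R=F\cap\Rh$.

Apart from basic properties of completion and integral extensions, the proof of the main theorem uses the following classical facts.

\begin{itemize}
\item[(a)] If $T$ is a local Noetherian ring, $t$ is a nonunit, and $L'\subseteq L$ are finite $T$-modules, then $\bigcap_n(L'+t^nL)=L'$ \cite[Theorem 8.10]{Ma}.
\item[(b)] If $B$ is $I$-adically complete and $L$ is an $I$-adically separated $B$-module, then finitely many elements that generate $L$ modulo $IL$ generate $L$ \cite[Theorem 8.4]{Ma}.
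\item[(c)] The normalization of a one-dimensional complete local Noetherian domain is a DVR and is finite over it \cite[Theorem 4.3.4]{SH}.
\item[(d)] A one-dimensional local Noetherian domain has finite normalization if and only if its completion is reduced (Krull; see \cite[pp.~263--264]{Ma}).
\item[(e)] Complete local Noetherian rings are catenary, and the completion of a universally catenary local domain is equidimensional \cite[Theorems 29.4 and 31.7]{Ma}.
\item[(f)] For any field $k$, the field $k((t))$ has infinite transcendence degree over $k$ \cite{MS}.
\end{itemize}

\section{Completions of bad stable domains}

In this section $R$ is a one-dimensional local Noetherian domain with maximal ideal $M$, and $0\ne t\in M$. We write $T=\Rh$ and $K=K_R=T[1/t]$. Let $N$ be the nilradical of $K$, so that $Q=N\cap T$ is the nilradical of $T$. The first lemma is a form of an observation of Rush \cite[Proposition 2.1]{Rush}.

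\begin{lem}\label{quadratic}
If $R$ is stable and $x,y\in K$ are integral over $T$, then $xy\in T+Tx+Ty$.
\end{lem}

\begin{proof}
Let $I=T+Tx+Ty$. For large $n$, $t^nI$ is an ideal of $T$ containing $t^n$. It is extended from $R$, because $T/t^nT=R/t^nR$. Hence $I^2=iI$ for some $i\in I$. From $1\in I\subseteq I^2=iI$ we see that $i$ is a unit of $K$ and $i^{-1}I\subseteq I$. Since $i$ is integral over $T$, it lies in $T[i^{-1}]$. Therefore $I^2=iI\subseteq I$.
\end{proof}

The equivalence in the next theorem is \cite[Corollary 3.5]{GFF}. The proof of sufficiency uses the idea of \cite[Lemma 3.3]{GFF}. For necessity, the point is that a nilpotent element remains integral after division by any power of $t$.

\begin{thm}\label{completion}
The ring $R$ is a bad stable domain if and only if $Q\ne0$, $Q^2=0$ and $T/Q$ is a DVR. In this case $K$ is local, $N^2=0$ and $\embdim R=\length K$.
\end{thm}

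\begin{proof}
Suppose $R$ is a bad stable domain. Then $Q\ne0$ by (d). Let $x\in K$ be integral over $T$, and let $y\in N$. Lemma~\ref{quadratic}, applied to $x$ and $y/t^n$, gives $xy\in Ty+t^n(T+Tx)$ for all $n$. By (a),
\begin{equation}\label{key}
xy\in Ty.
\end{equation}
If also $x\in N$, we may replace $x$ by $x/t^n$ to get $xy\in\bigcap_nt^nTy=0$. Thus $N^2=0$.

Next, $K$ is local. Otherwise this nonreduced Artinian ring has an idempotent $u\ne0$ and an element $0\ne y\in N$ with $uy=0$. Put $z=y/t^n$. By Lemma~\ref{quadratic},
$$u=(u+z)^2=a+b(u+z)\quad\text{for some }a,b\in T.$$
Multiplying by $z$ and by $u$ gives $az=0$ and $(1-a-b)u=0$. So $a$ and $1-a-b$ are nonunits of the local ring $T$, and hence $b$ is a unit. It follows that $z\in T+Tu$. Since $n$ was arbitrary, $y\in\bigcap_nt^n(T+Tu)=0$, a contradiction.

Thus $T/Q$ is a one-dimensional local domain with quotient field $K/N$. Fix $0\ne y\in N$. If $x\in K$ is integral over $T$ modulo $N$, then it is integral over $T$, and \eqref{key} gives $a\in T$ with $(x-a)y=0$. Hence $x-a\in N$. So $T/Q$ is normal, and is therefore a DVR.

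Conversely, suppose that $Q\neq 0$, $Q^2=0$ and $W=T/Q$ is a DVR. Given a nonzero ideal $I$ of $R$, choose $i\in I$ generating $IW$. Then $IT=iT+(IT\cap Q)$, so $I^2T=iIT$, and $I^2=iI$ by faithful flatness. Thus $R$ is stable, and it is bad by (d).

In this situation $N=QK$ and $K/N$ is the quotient field of $W$, so $K$ is local and $N^2=0$. The finite torsion-free $W$-module $Q$ is free of rank $\dim_{K/N}N=\length K-1$. Choose $t\in M$ generating $MW$, so that $M^2=tM$ as above. The sequence $0\to Q\to MT\to tW\to0$ stays exact modulo $t$, because $t$ is a nonzerodivisor on $tW$. Therefore
$$\embdim R=\length(MT/tMT)=\length(Q/tQ)+1=\length K.\qedhere$$
\end{proof}

\section{Representation of finitely dominating rings}

The next two lemmas pass back and forth between one-dimensional overrings of $A$ and Artinian quotients of $G$. The assertions of the first that concern $R$ and $\Rh$ are contained in \cite[Lemma 5.2]{GFF} and its proof.

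\begin{lem}\label{up}
Let $R$ be a one-dimensional quasilocal domain that finitely dominates $A$. Then $R$ is Noetherian, $\Rh$ is finite over $\Ah$, and $G\to K_R$ is surjective. Each prime $\q$ of $K_R$ contracts to a prime $P\in\PP$, and $(K_R)_\q$ is a homomorphic image of $\Ah_P$. If $R$ tightly dominates $A$, then $\Ah\to\Rh$ is surjective.
\end{lem}

\begin{proof}
Since $\m R$ is finitely generated and $R/\m R$ has finite length, the only nonzero prime of $R$ is finitely generated. By Cohen's theorem, $R$ is Noetherian. Choose $r_1,\ldots,r_s\in R$ generating $R/\m R=\Rh/\m\Rh$ over $A$; in the tight case take the single element $1$. By (b), the $r_j$ generate $\Rh$ over $\Ah$. They lie in $F$, so $G\to K_R$ is surjective.

Let $P$ be the contraction of $\q$ to $\Ah$. Then $P\cap A=0$, and the one-dimensional domain $\Rh/(\q\cap\Rh)$ is a finite extension of $\Ah/P$. Thus $P\in\PP$. Localizing $G\to K_R$ gives a surjection $\Ah_P\to(K_R)_\q$.
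\end{proof}

For $T=\Ah/J$, the following construction is that of Heinzer, Rotthaus and Sally \cite[Corollary 1.27]{HRS}.

\begin{lem}\label{down}
Let $P\in\PP$, let $J$ be a $P$-primary ideal, and put $C=\Ah/J$ and $K=\Ah_P/J\Ah_P$. Let $T$ be a ring between $C$ and $K$ that is finite over $C$. Then $R=F\cap T$ is a one-dimensional local Noetherian domain that finitely dominates $A$, with $\Rh=T$ and $K_R=K$. If $T=C$, then $R$ tightly dominates $A$.
\end{lem}

\begin{proof}
The only prime of $C$ that survives in $C\otimes_AF$ is $P/J$, so $K=C\otimes_AF$. The ring $T$ is a finite product of complete local rings and is contained in the local ring $K$. Hence $T$ is a complete local Noetherian ring of dimension one.

Let $0\ne a\in\m$. Then $T/aT$ is Artinian and local, so $\m^nT\subseteq aT$ for some $n$. Since $\Ah=A+\m^n\Ah$, we get $C\subseteq A+aT$. An element of $K$ has the form $c/b$ with $c\in C$ and $0\ne b\in A$, and the same inclusion for $ab$ gives $c\in A+abT$. Thus $K=F+aT$, and intersecting with $T$ yields $T=R+aT$. Also $R\cap aT=aR$, by the definition of $R$. Therefore
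\begin{equation}\label{iso}
R/aR\cong T/aT\quad\text{for all }0\ne a\in\m.
\end{equation}

Since $R\subseteq F$, any two nonzero ideals of $R$ contain a common nonzero element of $\m$. So \eqref{iso} shows that $R$ is Noetherian and has exactly one nonzero prime. It also gives $\Rh=\varprojlim T/a^nT=T$, whence $K_R=K$. Finally, $R/\m R\cong T/\m T$ is finite over $A/\m$, and it equals $A/\m$ if $T=C$.
\end{proof}

These lemmas already give the representation theorem \cite[Theorem 5.3]{GFF}. The proviso in the last sentence below is missing there. It is needed, for instance, when $A$ is the local ring of a node on a complex curve.

\begin{cor}\label{tight}
Let $V$ be a DVR that tightly dominates $A$, and let $P$ be the kernel of $\Ah\to\widehat V$. Then $P\in\PP$, and $J\mapsto R_J=F\cap(\Ah/J)$ is an inclusion-preserving bijection from the $P$-primary ideals $J$ with $P^2\subseteq J\ne P$ onto the bad stable subrings of $V$ that tightly dominate $A$. Provided $\Ah_P$ is not a field, $R_{P^{(2)}}$ is the smallest of these rings, and its embedding dimension is $1+\embdim\Ah_P$.
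\end{cor}

\begin{proof}
By Lemma~\ref{up}, $\Ah/P=\widehat V$, so $P\in\PP$ and $V=R_P$. The ring $R_J$ consists of the fractions $a/b$ with $a\in b\Ah+J$, so it increases with $J$ and lies in $V$. For $J$ as in the statement, Lemma~\ref{down} and Theorem~\ref{completion} show that $R_J$ is a bad stable domain that tightly dominates $A$ and has embedding dimension $\length(\Ah_P/J\Ah_P)$. We recover $J$ as the kernel of $\Ah\to\widehat{R_J}$.

Conversely, let $R\subseteq V$ be a bad stable domain that tightly dominates $A$. By Lemma~\ref{up}, $\Rh=\Ah/J$ for some $J$, and $R=F\cap(\Ah/J)$. By Theorem~\ref{completion}, $J$ is primary for a prime $P'\in\PP$ with $(P')^2\subseteq J\ne P'$. The maximal ideal of $R$ is $\m R$, so $V$ dominates $R$ and $J\subseteq P$. Hence $P'=P$. For the last assertion, $P^{(2)}$ is the smallest $P$-primary ideal containing $P^2$, and it differs from $P$ when $\Ah_P$ is not a field.
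\end{proof}

\section{Embedding dimension and the generic formal fiber}

We now determine the embedding dimensions that occur. Excellence plays no role in this step.

\begin{thm}\label{dimensions}
The ring $A$ is finitely dominated by a DVR if and only if $\PP\ne\emptyset$. For $e\ge2$, it is finitely dominated by a bad stable domain of embedding dimension $e$ if and only if $e\le1+\embdim\Ah_P$ for some $P\in\PP$.
\end{thm}

\begin{proof}
If a one-dimensional ring $R$ finitely dominates $A$, then $\PP\ne\emptyset$ by Lemma~\ref{up}. If $R$ is a bad stable domain, then Theorem~\ref{completion} and Lemma~\ref{up} show that $K_R$ is a homomorphic image of $\Ah_P/P^2\Ah_P$ for some $P\in\PP$. Hence
$$\embdim R=\length K_R\le1+\embdim\Ah_P.$$

Conversely, let $P\in\PP$ and $1\le e\le1+\embdim\Ah_P$. Choose a $P$-primary ideal $J\supseteq P^2$ such that $K=\Ah_P/J\Ah_P$ has length $e$, and let $N$ be the maximal ideal of $K$. By (c), the normalization $W\subseteq K/N$ of $\Ah/P$ is a DVR finite over $\Ah/P$. Lift finitely many generators of $W$ to $K$. The lifts are integral over $\Ah/J$ because $N^2=0$. So they generate a finite $\Ah/J$-algebra $T\subseteq K$ with $T/(N\cap T)=W$.

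By Lemma~\ref{down}, $R=F\cap T$ finitely dominates $A$, with $\Rh=T$ and $K_R=K$. If $e=1$, then $\Rh=W$, so $R$ is a DVR. If $e\ge2$, then $N\cap T\ne0$, and Theorem~\ref{completion} shows that $R$ is a bad stable domain of embedding dimension $e$.
\end{proof}

The last clause of the main theorem comes from a result of Matsumura \cite[Theorem 2]{Mat2}. For completeness we include the known argument by reduction to a power series ring; compare \cite[Section 3]{HRW}.

\begin{lem}[Matsumura]\label{affine}
If $A$ is essentially of finite type over a field $k$, then $\PP\ne\emptyset$.
\end{lem}

\begin{proof}
After adjoining to $k$ lifts of a transcendence basis of $A/\m$, we may assume that $A/\m$ is finite over $k$. Then $F$ has transcendence degree $d=\dim A$ over $k$. Let $x_1,\ldots,x_d$ be a system of parameters of $A$. The map $k[[X_1,\ldots,X_d]]\to\Ah$ with $X_j\mapsto x_j$ is finite by (b), and it is injective because $\dim\Ah=d$. In particular, $A$ is algebraic over the polynomial ring $k[x]=k[x_1,\ldots,x_d]$.

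By (f), there are algebraically independent elements $f_1=t,f_2,\ldots,f_d$ in $tk[[t]]$. The kernel of the surjection $k[[x]]\to k[[t]]$ with $x_j\mapsto f_j$ meets $k[x]$ in $0$. Let $P$ be a prime of $\Ah$ lying over this kernel. Then $\dim\Ah/P=1$, and $P\cap A=0$ since $A$ is algebraic over $k[x]$.
\end{proof}

\begin{thm}\label{main}
Let $A$ be a local Noetherian domain of dimension $d>1$, and consider the following conditions.
\begin{itemize}
\item[(1)] Some bad Noetherian stable domain finitely dominates $A$.
\item[(2)] Some one-dimensional analytically ramified local Noetherian domain finitely dominates $A$.
\item[(3)] Some one-dimensional analytically ramified local Noetherian domain tightly dominates $A$.
\item[(4)] Some DVR finitely dominates $A$.
\item[(5)] The generic formal fiber $G$ has dimension $d-1$.
\end{itemize}
Then $(5)\Rightarrow(1)\Leftrightarrow(2)\Leftrightarrow(3)\Rightarrow(4)$. All five conditions are equivalent if $\Ah$ is equidimensional, and in particular if $A$ is excellent. If $A$ is excellent and the conditions hold, then the embedding dimensions of the bad stable domains that finitely dominate $A$ are exactly $2,\ldots,d$. The conditions hold whenever $A$ is essentially of finite type over a field.
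\end{thm}

\begin{proof}
We show first that each of (1), (2) and (3) is equivalent to
\begin{itemize}
\item[$(*)$] $\Ah_P$ is not a field for some $P\in\PP$.
\end{itemize}
Condition (1) implies (2) by (d), and clearly (3) implies (2). If $R$ is as in (2), then some localization $(K_R)_\q$ is not reduced, so $(*)$ holds by Lemma~\ref{up}. Given $(*)$, Theorem~\ref{dimensions} with $e=2$ yields (1). Also $P^{(2)}\ne P$, so Lemma~\ref{down} with $T=\Ah/P^{(2)}$ yields (3).

By Theorem~\ref{dimensions}, (4) says that $\PP\ne\emptyset$. The primes of $G$ come from nonmaximal primes of the $d$-dimensional local ring $\Ah$, so (5) says that some $P\in\PP$ has height $d-1$. As $d>1$, it follows that $(5)\Rightarrow(*)\Rightarrow(4)$. If $\Ah$ is equidimensional, then by (e) every $P\in\PP$ has height $d-1$, and so $(4)\Rightarrow(5)$.

Suppose $A$ is excellent. Then $\Ah$ is equidimensional by (e), and $G$ is regular. Hence $\embdim\Ah_P=d-1$ for every $P\in\PP$. A bad stable domain is not a DVR, so the assertion about embedding dimensions follows from Theorem~\ref{dimensions}. Finally, if $A$ is essentially of finite type over a field, then it is excellent, and it satisfies (4) by Lemma~\ref{affine}.
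\end{proof}

We close by showing that neither $(5)\Rightarrow(1)$ nor $(1)\Rightarrow(4)$ can be reversed for arbitrary $A$. We use a theorem of Charters and Loepp \cite[Theorem 3.1]{CL}, which is not needed above. Let $S$ be a complete local Noetherian ring, and let $\mathcal G$ be a finite set of nonmaximal primes of $S$. Suppose that $\mathcal G$ contains the associated primes, contains every prime below one of its members, and consists of primes meeting the prime subring in $0$. Then there is a local Noetherian domain $A$ with $\Ah=S$ such that $\mathcal G$ is exactly the set of primes contracting to $0$ in $A$.

\begin{exmp}\label{example}
Let $r\ge1$ and $S=\mathbb C[[x,y,z]]/(xy^r,xz)$. Since $(xy^r,xz)=(x)\cap(y^r,z)$, the associated primes of $S$ are its two minimal primes $(x)$ and $P=(y,z)$. Let $A$ be the domain given by the theorem of Charters and Loepp for $\mathcal G=\{(x),P\}$. Then $\dim A=2$ and $\dim G=0$, so (5) fails. On the other hand, $\PP=\{P\}$ and
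$$\Ah_P\cong\mathbb C((x))[y]/(y^r).$$
For $r=1$, condition (4) holds, while $(*)$ and hence (1)--(3) fail. For $r=2$, conditions (1)--(4) all hold.
\end{exmp}

\end{document}
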